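\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Multiple bridge surfaces of arbitrarily high distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct knots in $S^3$ with two different minimal bridge spheres, each of distance at least the bridge number, and closed $3$-manifolds with two different minimal genus Heegaard splittings, each of distance greater than the genus. Thus both surfaces come within a factor of two of the upper bounds of Tomova and of Scharlemann and Tomova. This solves a problem of Johnson, who asked whether two splittings of one manifold can both have distance greater than three. For $D\geq 4$ and $g\geq 3D+6$ we also construct a manifold of Heegaard genus $g$ with at least $2^{\lfloor g/(3D+6)\rfloor}$ minimal genus splittings, all of distance at least $D$, and a knot with the corresponding property.
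\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

The distance $d(P)$ of a Heegaard surface $P$, defined by Hempel \cite{He}, measures how far apart the meridians of its two handlebodies lie in the curve complex. High distance leaves little room for other surfaces. Hartshorn \cite{Ha} bounded $d(P)$ by twice the genus of any incompressible surface. Scharlemann and Tomova \cite{ST} proved that $d(P)\leq 2g(Q)$ for every Heegaard surface $Q$ of the same closed manifold that is not a possibly stabilized copy of $P$. Following work of Bachman and Schleimer \cite{BS}, Tomova \cite{To} proved the corresponding theorem for knots. In particular, if $K\subset S^3$ has a bridge sphere $P$ with at least three bridges and a $q$-bridge sphere that is not a possibly perturbed copy of $P$, then $d(K,P)\leq 2q$.

These theorems make $P$ canonical when its distance is large compared with its genus or number of bridges. They leave open whether a splitting of high distance is canonical in any case, as the only one of its kind. Johnson \cite{Jo} constructed splittings of arbitrarily high distance that are accompanied by a second unstabilized splitting, but the second splitting has distance two. In the examples of Berge and Scharlemann \cite{BeS,Sc} both splittings have distance three. Johnson posed the problem of whether a manifold can have two Heegaard splittings, both of distance greater than three. We show that both distances can grow linearly with the genus, which is the fastest rate that \cite{ST} and \cite{To} allow.

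We call two Heegaard surfaces of $M$ {\em different} if no homeomorphism of $M$ takes one to the other. The same term applies to bridge spheres, with homeomorphisms of $(S^3,K)$. Different surfaces are in particular not isotopic.

\medskip

{\bf Theorem:} {\em For all $p,q\geq 3$ there is a knot $K\subset S^3$ with a $p$-bridge sphere $P$ and a different $q$-bridge sphere $Q$ such that $d(K,P)\geq q-1$ and $d(K,Q)\geq p-1$. If $p=q$, both spheres are minimal and both have distance at least $p$.}

\medskip

{\bf Theorem:} {\em For all $g,h\geq 2$ there is a closed orientable $3$-manifold with a Heegaard surface $P$ of genus $g$ and a different Heegaard surface $Q$ of genus $h$ such that $d(P)\geq h$ and $d(Q)\geq g$. If $g=h$, both surfaces have minimal genus and both have distance at least $g+1$.}

\medskip

Johnson's problem therefore has a positive answer already in genus three. Lustig and Moriah \cite{LM} showed that the number of minimal genus splittings of a hyperbolic manifold can be exponential in the genus. Our second construction shows that no fixed lower bound on distance prevents this.

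\medskip

{\bf Theorem:} {\em Suppose $D\geq 4$ and $g\geq 3D+6$. There is a closed hyperbolic $3$-manifold of Heegaard genus $g$ with at least $2^{\lfloor g/(3D+6)\rfloor}$ different Heegaard surfaces of genus $g$, each of distance at least $D$. There is a knot of bridge number $g+1$ with at least as many different minimal bridge spheres, each of distance at least $D$.}

\medskip

Schleimer \cite{Sch} proved that in a given manifold all splittings of sufficiently large genus have distance at most two, and asked whether a splitting of distance at least three must have minimal genus. In fact high distance can occur throughout a range of genera that is exponentially long.

\medskip

{\bf Corollary:} {\em Suppose $D\geq 4$, $r\geq 2$ and $g=r(3D+6)$. There is a closed hyperbolic $3$-manifold that has a Heegaard surface of distance at least $D$ in each of the genera $g,g+1,\dots,g+2^r-1$.}

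\medskip

The proofs begin by reading one knot diagram both from bottom to top and from left to right. An ordinary plat is unsuitable for this. Johnson and Moriah \cite{JM} showed that a highly twisted $p$-bridge plat needs about $2p$ rows for each unit of distance, and a diagram cannot be much longer than it is wide in both directions. We use instead two spirals wound around a pillow at right angles, with a twist region wherever they meet. In either direction the twist regions then occur in a single chain, and each turn of a spiral fills the bridge sphere and contributes one unit of distance. Stacking $r$ pillows, and choosing a direction for each, gives $2^r$ bridge spheres. The Heegaard surfaces are their double branched covers.

Distance is estimated by annular projections. The partial order we use for this is modeled on that of Clay, Leininger and Mangahas \cite{CLM}, and the use of waves to control meridians goes back to Kobayashi \cite{Ko} and Hempel \cite{He}.

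\section{The curve complex and annular projections}\label{sec:curves}

\begin{notation}
A {\em curve} is an isotopy class of essential simple closed curves on an orientable surface. Two curves {\em cross} if their geometric intersection number is positive. Otherwise they {\em miss} each other; in particular a curve misses itself. A set of curves {\em fills} if every curve crosses one of them. A {\em meridian} of a handlebody is a curve on its boundary that bounds a disk in it. The Dehn twist about $\gamma$ is denoted $T_\gamma$.
\end{notation}

\begin{defin}
The distance $d(P)$ of a Heegaard surface $P$ of genus at least two is the least $d$ for which there are curves $x_0,\dots,x_d$ on $P$, each missing the next, such that $x_0$ and $x_d$ bound disks on opposite sides of $P$. For a bridge sphere $P$ of a link $K$ with at least three bridges, $d(K,P)$ is defined in the same way, using non-peripheral curves on $P-K$ and disks disjoint from $K$.
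\end{defin}

Let $M(K)$ be the double cover of $S^3$ branched over $K$. A $b$-bridge sphere $P$ lifts to a Heegaard surface $\wt P$ of $M(K)$ of genus $b-1$. The next lemma allows us to work in the cover.

\begin{lemma}\label{lem:lift}
Suppose $P$ and $Q$ are bridge spheres for $K$ with at least three bridges.
\begin{enumerate}
\item $d(K,P)\geq d(\wt P)$.
\item If $\wt P$ and $\wt Q$ are different, so are $P$ and $Q$.
\item If the genus of $\wt P$ equals $\dim H_1(M(K);\Z/3)$, then $\wt P$ has minimal genus and $P$ is a minimal bridge sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-peripheral curve on $P-K$ has at least two punctures on each side, so its lifts are essential. Disjoint curves lift to disjoint curves, and disks disjoint from $K$ lift to disks. This proves (1). Homeomorphisms of $(S^3,K)$ lift, which proves (2). The dimension in (3) is a lower bound for the genus of every Heegaard surface of $M(K)$.
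\end{proof}

An embedded arc in $P$ that joins two punctures and contains no others lifts to a nonseparating curve on $\wt P$. The half twist along the arc lifts to the Dehn twist about this curve.

\begin{lemma}\label{lem:arcs}
Consider finitely many such arcs, any two of which are disjoint or meet in one point, either a common endpoint or a transverse interior point. If two of the arcs meet, their lifts cross. If the union of the arcs is connected and contains all but at most one of the punctures, their lifts fill $\wt P$.
\end{lemma}

\begin{proof}
If two arcs share an endpoint, their lifts meet transversely once. If they share an interior point, their lifts meet twice. In that case a loop made of one half of each lift is itself the lift of an arc joining two punctures, so it does not bound a bigon. Thus the lifts are pairwise in minimal position. Under the last hypothesis the arcs cut $P$ into disks with at most one puncture each, so the lifts cut $\wt P$ into disks.
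\end{proof}

Let $S$ be a closed hyperbolic surface and $\gamma$ a curve on $S$. Compactify the annular cover associated to $\gamma$. The geodesic representative of a curve that crosses $\gamma$ has lifts joining the two boundary circles. The distance between two distinct arcs of this kind is one more than the number of their interior intersections. If $X$ and $Y$ are sets of curves, each containing a curve that crosses $\gamma$, let $d_\gamma(X,Y)$ be the diameter of the set of such arcs coming from $X\cup Y$. This quantity satisfies the triangle inequality and is preserved by homeomorphisms. We need the following standard facts. For the first two see \cite[Section 2]{MM} and \cite[Section 2]{FLM}; the third is Behrstock's inequality \cite{Be}.

\begin{prop}\label{prop:annular}
There is a constant $c\geq 4$ such that the following hold whenever $\alpha$ and $\beta$ cross $\gamma$.
\begin{enumerate}
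\item $d_\gamma(\alpha,\beta)$ is bounded above in terms of the intersection number of $\alpha$ and $\beta$. It is at most $1$ if $\alpha$ misses $\beta$.
\item $d_\gamma(\alpha,T_\gamma^n\alpha)$ differs from $|n|$ by at most $c$. If $\delta\neq\gamma$ misses $\gamma$, then $d_\gamma(\alpha,T_\delta^n\alpha)\leq c$.
\item If $d_\gamma(\alpha,\beta)>c$, then $d_\beta(\alpha,\gamma)\leq c$.
\end{enumerate}
\end{prop}

\section{Curves that cross every meridian}\label{sec:binding}

In this section $A$ is a handlebody of genus at least two with boundary $S$. A {\em cut system} is a set of disjoint meridians that cuts $S$ into a connected planar surface. A set $\Gamma$ of disjoint curves {\em binds} $A$ if none of them is a meridian and every meridian crosses one of them.

\begin{lemma}\label{lem:waves}
If $\Gamma$ binds $A$, there is a cut system $\Delta$ with the following properties.
\begin{enumerate}
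\item In the surface obtained by cutting $S$ along $\Delta$, every essential arc with both ends on the same boundary circle meets $\Gamma$.
\item For every meridian $x$ there is a curve $\gamma\in\Gamma$ such that $x$ misses $\gamma$ or $d_\gamma(x,\Delta)\leq 2$.
\end{enumerate}
In particular, if a single curve $\gamma$ binds $A$, then $d_\gamma(x,x')\leq 4$ for all meridians $x$ and $x'$.
\end{lemma}

The last statement is a version of a theorem of Masur and Schleimer \cite{MS}.

\begin{proof}
Choose $\Delta$ to minimize $|\Delta\cap\Gamma|$. Every curve of $\Gamma$ crosses $\Delta$, since it is not a meridian. Suppose an arc as in (1), with ends on $m\in\Delta$, is disjoint from $\Gamma$. Surgery on $m$ along the arc gives two meridians. Both meet $\Gamma$, so each meets $\Gamma$ fewer times than $m$ does. One of them separates the two copies of $m$ in the planar surface and can replace $m$ in $\Delta$. This contradiction proves (1).

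Suppose $x$ is a meridian for which (2) fails, and represent all curves by geodesics. Let $\gamma\in\Gamma$ and let $\wt\gamma$ be a lift to the hyperbolic plane. Since $d_\gamma(x,\Delta)\geq 3$, some lift $\wt x$ crosses two distinct lifts of $\Delta$ that cross $\wt\gamma$ and differ by a covering translation along it. Hence $\wt x$ crosses all the lifts of $\Delta$ that $\wt\gamma$ meets between these two. It follows that every arc of $\gamma-\Delta$ is parallel to an arc of $x-\Delta$.

An outermost arc argument on a disk bounded by $x$ gives an essential arc of $x-\Delta$ with both ends on the same boundary circle. By the previous paragraph it can be isotoped off $\Gamma$, contradicting (1).
\end{proof}

We will recognize binding curves algebraically. Given a basis of a free group, the {\em Whitehead graph} of a cyclically reduced word has a vertex for each basis element and each inverse, and an edge from $a$ to $b^{-1}$ for each occurrence of $ab$ in the cyclic word. Call such a graph {\em $2$-connected} if it is connected and has no separating vertex or edge.

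\begin{defin}
An element of a free group $F$ is {\em tight} in $F$ if, in some basis, it is a cyclically reduced word with $2$-connected Whitehead graph.
\end{defin}

Conjugates and inverses of tight elements are tight, and $z^n$ is tight in $\langle z\rangle$ for $|n|\geq 2$.

\begin{lemma}\label{lem:tight}
\mbox{}
\begin{enumerate}
\item A tight element lies in no proper free factor of $F$.
\item If $f$ is tight in $F$ and $f'$ is tight in $F'$, then $ff'$ is tight in $F*F'$, with respect to the union of the two bases.
\item A curve on $S$ binds $A$ if and only if it represents a tight element of $\pi_1(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is Whitehead's cut vertex lemma, see \cite{St}. The graph of $ff'$ is obtained from the graphs of $f$ and $f'$ by deleting one edge of each and joining the ends of the first deleted edge to the ends of the second by two disjoint edges. This preserves $2$-connectedness and proves (2).

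A curve that misses a meridian is conjugate into a proper free factor, so it is not tight. Conversely, if $\gamma$ binds $A$, read its word from the cut system of Lemma \ref{lem:waves}. A cancellation, a separating vertex or a disconnected graph would give an arc contradicting Lemma \ref{lem:waves}(1). The graph has at least four vertices, so it has no separating edge either.
\end{proof}

\section{Bounds on distance given by a sequence of twists}\label{sec:twists}

\begin{notation}\label{not:twists}
Fix handlebodies $A$ and $B$ with common boundary $S$ of genus at least two, and a sequence of curves $a_1,\dots,a_N$ on $S$. For $\nn=(n_1,\dots,n_N)\in\Z^N$ put
$$w_k=T_{a_1}^{n_1}\cdots T_{a_k}^{n_k},\qquad \gamma_k=w_{k-1}(a_k)=w_k(a_k).$$
Let $\mcA$ be the set of meridians of $A$, let $\mcB$ be the image under $w_N$ of the set of meridians of $B$, and let $S(\nn)$ be the Heegaard splitting whose sets of meridians are $\mcA$ and $\mcB$.

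Let $\prec$ be the partial order generated by setting $j\prec k$ when $j<k$ and $a_j$ crosses $a_k$. We always assume that $j\prec k$ whenever $j<k$ and $a_j=a_k$. Write $[j,k]=\{l: j\preceq l\preceq k\}$, and say that this interval {\em fills} if the curves $a_l$ with $l\in[j,k]$ fill $S$.

A statement holds for {\em generic} $\nn$ if the proportion of integer vectors in $[-R,R]^N$ for which it fails tends to zero as $R\to\infty$.
\end{notation}

Interchanging two consecutive terms whose curves miss each other changes neither $w_N$ nor the curves $\gamma_k$ attached to the terms. We may therefore list the terms in any order compatible with $\prec$. In particular an interval, or a pair of incomparable indices, can be made consecutive, and $\gamma_k$ depends only on those $n_j$ with $j\prec k$. Applying $w_N^{-1}$ and reversing the sequence exchanges the roles of $A$ and $B$.

Fix a finite filling set of curves $\mu$ containing all the $a_k$, a meridian of $A$ and a meridian of $B$. Let $\mu_k=w_k(\mu)$.

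\begin{lemma}\label{lem:marking}
There is a constant $C\geq c$, independent of $\nn$, with the following property. Let $0\leq j\leq k\leq N$ and let $\delta$ be a curve. If $\delta$ is not one of $\gamma_{j+1},\dots,\gamma_k$, then $d_\delta(\mu_j,\mu_k)\leq C$. If it occurs in this list exactly once, as $\gamma_l$, then $d_\delta(\mu_j,\mu_k)$ differs from $|n_l|$ by at most $C$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:annular}(1), $d_\delta(\mu_l,\mu_l)\leq C_0$ for a constant $C_0$ depending only on $\mu$. We have $\mu_l=T_{\gamma_l}^{n_l}(\mu_{l-1})$, and $\gamma_l$ belongs to both sets. If $\delta$ crosses $\gamma_l$, then $d_\delta(\mu_{l-1},\mu_l)\leq 2C_0$. If $\delta\neq\gamma_l$ misses $\gamma_l$, this number is at most $2C_0+c$, and if $\delta=\gamma_l$ it is within $2C_0+c$ of $|n_l|$. The result follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:order}
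Suppose $|n_k|>3C+1$ for all $k$.
\begin{enumerate}
\item The curves $\gamma_k$ are distinct. Two of them cross if and only if their indices are comparable.
\item If $j\prec l$, then $d_{\gamma_l}(\gamma_j,\mu_0)\leq C$. If $l\prec k$, then $d_{\gamma_l}(\gamma_k,\mu_N)\leq C$. If $j\prec l\prec k$, then $d_{\gamma_l}(\gamma_j,\gamma_k)\geq |n_l|-3C$.
\item If $[j,k]$ fills, no curve misses both $\gamma_j$ and $\gamma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) for a pair $j<k$ by induction on $k-j$. If there is no $l$ with $j\prec l\prec k$, the two terms can be made consecutive. Then one homeomorphism takes $(a_j,a_k)$ to $(\gamma_j,\gamma_k)$, and the assertion follows. Otherwise choose such an $l$. By induction $\gamma_l$ crosses $\gamma_j$ and $\gamma_k$ and occurs only once among $\gamma_{j+1},\dots,\gamma_k$. Lemma \ref{lem:marking} gives $d_{\gamma_l}(\gamma_j,\gamma_k)\geq|n_l|-3C>1$, so $\gamma_j$ crosses $\gamma_k$. Statement (2) now follows from Lemma \ref{lem:marking}.

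Suppose $x$ misses $\gamma_j$ and $\gamma_k$. If $x$ crossed $\gamma_l$ with $j\prec l\prec k$, then $d_{\gamma_l}(\gamma_j,\gamma_k)\leq 2$. Enlarging $C$ by one at the outset, we may assume that this contradicts (2). So $x$ misses $\gamma_l$ for every $l\in[j,k]$. Make this interval consecutive and let $w$ be the product of the twists before it. Then $w^{-1}(x)$ misses the first curve $a_j$, and is fixed by the twist about it. It therefore misses the second curve, and so on. Hence $[j,k]$ does not fill.
\end{proof}

\begin{defin}
A set $J$ of pairwise incomparable indices is a {\em lower barrier} if $\{\gamma_j:j\in J\}$ binds $A$ for generic $\nn$. An {\em upper barrier} $J'$ is defined in the same way, using the other handlebody of $S(\nn)$. Given such barriers, an index $k$ is {\em enclosed} if $j\preceq k\preceq j'$ for all $j\in J$ and $j'\in J'$.
\end{defin}

\begin{prop}\label{prop:path}
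Fix barriers $J$ and $J'$. For generic $\nn$ the following hold for every enclosed $k$.
\begin{enumerate}
\item A curve of $\mcA$ that misses $\gamma_k$ also misses $\gamma_j$ for some $j\in J$. The same holds for $\mcB$ and $J'$.
\item Every path of length at most $N$ from $\mcA$ to $\mcB$ in the curve complex contains a curve that misses $\gamma_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a cut system $\Delta$ as in Lemma \ref{lem:waves}, depending only on the set $\Gamma=\{\gamma_j:j\in J\}$. Let $j\in J$. None of $\Gamma$, $\Delta$ and $\mu_{j-1}$ depends on $n_j$, and $\mu_j=T_{\gamma_j}^{n_j}(\mu_{j-1})$. By Proposition \ref{prop:annular}(2), once the other exponents are fixed, the inequality
\begin{equation}\label{eq:generic}
d_{\gamma_j}(\Delta,\mu_j)>C+c+2
\end{equation}
fails for only a uniformly bounded number of values of $n_j$. So for generic $\nn$ it holds for all $j\in J$.

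Let $x\in\mcA$. Along with (1) we will show that if $x$ crosses $\gamma_k$, then
\begin{equation}\label{eq:early}
d_{\gamma_k}(x,\mu_0)\leq C+c.
\end{equation}
If $k\in J$, then $J=\{k\}$ and $\gamma_k$ binds $A$. In this case (\ref{eq:early}) follows from the last statement of Lemma \ref{lem:waves}, since $\mu_0$ contains a meridian of $A$. Otherwise let $\gamma_j$ be the curve given by Lemma \ref{lem:waves}(2), so that $j\prec k$.

{\bf Case 1:} $x$ misses $\gamma_j$. Then there is nothing to prove in (1), and if $x$ crosses $\gamma_k$ we have $d_{\gamma_k}(x,\gamma_j)\leq 1$.

{\bf Case 2:} $d_{\gamma_j}(x,\Delta)\leq 2$. As $d_{\gamma_j}(\mu_j,\gamma_k)\leq C$, inequality (\ref{eq:generic}) gives $d_{\gamma_j}(x,\gamma_k)>c$. So $x$ crosses $\gamma_k$, and $d_{\gamma_k}(x,\gamma_j)\leq c$ by Proposition \ref{prop:annular}(3).

In both cases (\ref{eq:early}) follows from Lemma \ref{lem:order}(2). Symmetrically, $d_{\gamma_k}(x',\mu_N)\leq C+c$ for every $x'\in\mcB$ that crosses $\gamma_k$. If all curves of a path as in (2) crossed $\gamma_k$, we would obtain
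$$|n_k|-C\leq d_{\gamma_k}(\mu_0,\mu_N)\leq 2(C+c)+N,$$
which is false for generic $\nn$.
\end{proof}

The splitting $S(\nn)$ also remembers the order of the twists. This is how we will tell splittings apart.

\begin{prop}\label{prop:different}
Let $S(\nn)$ and $S'(\nn)$ be two families as in Notation \ref{not:twists}. Assume that they have the same set of indices, possibly listed in different orders, and that the exponents attached to each index agree up to sign. Suppose there are three indices such that
\begin{itemize}
\item they form a chain in each of the two partial orders, with different middle elements, and
\item for generic $\nn$, each of their curves in $S(\nn)$ binds both handlebodies.
\end{itemize}
Then for generic $\nn$ the two splittings are not homeomorphic.
\end{prop}

\begin{proof}
Use one constant $C$ for both families. For a curve $\delta$ that binds both handlebodies, put $t(\delta)=d_\delta(\mcA,\mcB)$. By Lemma \ref{lem:waves} this is within $2C$ of $d_\delta(\mu_0,\mu_N)$. Hence $t(\delta)$ is within $3C$ of $|n_k|$ if $\delta=\gamma_k$, and $t(\delta)\leq 3C$ if $\delta$ is none of the $\gamma_k$.

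For generic $\nn$ the numbers $|n_k|$ exceed $6C$ and differ from each other by more than $6C$. A homeomorphism of splittings preserves $t$, whether or not it exchanges the sides. It must therefore take $\gamma_k$ to $\gamma'_k$ for each of the three given indices. Write these as $j\prec l\prec k$ in the first order. By Lemma \ref{lem:order}(2), $d_{\gamma_l}(\gamma_j,\gamma_k)>3C$. In the second order $j$ and $k$ lie on the same side of $l$, so $d_{\gamma'_l}(\gamma'_j,\gamma'_k)\leq 2C$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:links}
Our sequences arise as follows. Take a link in bridge position, together with horizontal {\em twist arcs} that have their endpoints on the link and lie between its minima and its maxima. Identify the level spheres in this range by following the strands, and let $a_k$ be the lift of the $k$th lowest arc. If $n_k$ half twists are inserted along that arc for each $k$, the bridge sphere of the resulting link lifts to $S(\nn)$, up to a convention on signs. The cube of a Dehn twist acts trivially on $H_1(S;\Z/3)$. So if all $n_k$ are divisible by $3$, the twisting does not change the first homology of the double branched cover with $\Z/3$ coefficients.

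Conditions on the signs of the $n_k$ and on their residues modulo $6$ define sets of positive density. They can always be imposed on a generic $\nn$.
\end{rmk}

\section{Knots on a pillow}\label{sec:pillow}

Fix $p,q\geq 3$ and a small $\epsilon>0$. The {\em pillow} $\Sigma\subset\R^3$ is the boundary of a convex body that projects onto the rectangle $[0,p+1]\times[0,q+1]$ in the $xy$-plane. It consists of two graphs over the rectangle, the {\em front} and the {\em back}, which meet along its edges. We use $x$ and $y$ as coordinates on each.

For $1\leq i\leq p$ and $1\leq j\leq q$ place a vertex $v_{ij}$ on the front, and for $1\leq i<p$ and $1\leq j<q$ place a vertex $v^*_{ij}$ on the back, at
$$v_{ij}=(i+\epsilon j,\ j+\epsilon i),\qquad v^*_{ij}=(i+\tfrac12-\epsilon j,\ j+\tfrac12-\epsilon i).$$
There are $N=pq+(p-1)(q-1)$ vertices. We join them by two paths of straight segments, each running from $v_{11}$ to $v_{pq}$ through all the vertices (see Figure \ref{fig:pillow}).

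\begin{itemize}
\item The {\em row spiral} runs along the front through $v_{1j},\dots,v_{pj}$ and passes to the back at $(p+1,j+\frac14)$. It runs through $v^*_{p-1,j},\dots,v^*_{1j}$, returns to the front at $(0,j+\frac34)$, and continues with $v_{1,j+1}$.
\item The {\em column spiral} runs along the front through $v_{i1},\dots,v_{iq}$ and passes to the back at $(i+\frac14,q+1)$. It runs through $v^*_{i,q-1},\dots,v^*_{i1}$, returns to the front at $(i+\frac34,0)$, and continues with $v_{i+1,1}$.
\end{itemize}

Add a thin loop at $v_{11}$ pointing in the direction $(-1,-1)$ and a thin loop at $v_{pq}$ pointing in the direction $(1,1)$. The result is a $4$-valent graph embedded in $\Sigma$.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) rectangle (5,4);
\foreach \j in {1,2,3} {\draw[thick] (1,\j)--(4,\j);}
\foreach \j in {1,2} {\draw[thick] (4,\j)--(5,\j+0.25); \draw[thick] (0,\j+0.75)--(1,\j+1);}
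\foreach \i in {1,2,3,4} {\draw[thick,dashed] (\i,1)--(\i,3);}
\foreach \i in {1,2,3} {\draw[thick,dashed] (\i,3)--(\i+0.25,4); \draw[thick,dashed] (\i+0.75,0)--(\i+1,1);}
\draw[thick] (1,1) .. controls (0.1,0.6) and (0.6,0.1) .. (1,1);
\draw[thick] (4,3) .. controls (4.9,3.4) and (4.4,3.9) .. (4,3);
\foreach \i in {1,2,3,4} {\foreach \j in {1,2,3} {\fill (\i,\j) circle (2.5pt);}}
\node at (2.5,-0.45) {front};
\begin{scope}[xshift=6.5cm]
\draw[gray] (0,0) rectangle (5,4);
\foreach \j in {1,2} {\draw[thick] (5,\j+0.25)--(3.5,\j+0.5)--(1.5,\j+0.5)--(0,\j+0.75);}
\foreach \i in {1,2,3} {\draw[thick,dashed] (\i+0.25,4)--(\i+0.5,2.5)--(\i+0.5,1.5)--(\i+0.75,0);}
\foreach \i in {1,2,3} {\foreach \j in {1,2} {\fill (\i+0.5,\j+0.5) circle (2.5pt);}}
\node at (2.5,-0.45) {back};
\end{scope}
\end{tikzpicture}
\caption{The row spiral (solid) and the column spiral (dashed) for $p=4$ and $q=3$, drawn with $\epsilon=0$.}\label{fig:pillow}
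\end{figure}

Every segment on the front has positive slope and every segment on the back has negative slope. Replace each vertex $v$ by a small, thin two-strand braid with $n_v$ half twists, whose axis has slope $1$ on the front and slope $-1$ on the back. Call the resulting link $K_{p,q}(\nn)$. The point of this choice is that $x$ and $y$ are {\em both} monotone along the strands through every twist region.

The link $K_{p,q}(\mathbf 0)$ lies in $\Sigma$. If all $n_v$ are odd, the strands go straight through every vertex and follow the two spirals, so $K_{p,q}(\nn)$ is a knot.

\begin{lemma}\label{lem:pillow}
With respect to $y$, the link $K_{p,q}(\nn)$ is in bridge position with $p$ bridges. The $2p$ points in which $K_{p,q}(\mathbf 0)$ meets a level circle of $\Sigma$ can be numbered cyclically, modulo $2p$, so that
\begin{enumerate}
\item the twist regions occur in the order of the row spiral, and the $k$th twist arc is the arc of the level circle from $k$ to $k+1$;
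\item the lower bridges project to disjoint chords of the circle, joining $j$ to $3-j$;
\item the upper bridges project to disjoint chords of the circle, joining $j$ to $2N+1-j$.
\end{enumerate}
The same holds for $x$, with $q$ in place of $p$ and the column spiral in place of the row spiral.
\end{lemma}

\begin{proof}
The function $y$ increases along the row spiral. On the column spiral it has $p-1$ minima, all on the bottom edge, and $p-1$ maxima, all on the top edge. The two loops contribute one more minimum and one more maximum.

Just below $v_{11}$, number the points from left to right on the front and then from right to left on the back. Carry this numbering upward along the strands. The first twist arc joins $1$ to $2$. If the $k$th joins $k$ to $k+1$, the row spiral leaves that vertex along strand $k+1$, and at the next vertex it meets the adjacent strand $k+2$. This proves (1).

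The lower bridges are disjoint arcs in the disk of $\Sigma$ below the level circle, so they project to disjoint chords. The loop joins $1$ to $2$, and the bridge through $(i+\frac34,0)$ joins $i+2$ to $2p+1-i$. This proves (2). Up to the small perturbation, the picture is preserved by a half turn of the rectangle, which gives (3). Exchanging $x$ and $y$ exchanges the two spirals, which gives the last statement.
\end{proof}

Let $P$ and $Q$ be the bridge spheres given by $y$ and $x$. By Remark \ref{rmk:links}, $\wt P$ has the form $S(\nn)$. Since $a_k$ crosses $a_{k+1}$, the order $\prec$ is total. We now find barriers, in slightly greater generality than is needed for a single pillow.

Take the fundamental group of the complement of the link in the lower ball, and kill the squares of the meridional loops. The quotient $G$ is a free product of groups of order two, one for each bridge. Its subgroup of even words is $\pi_1(A)$, where $A$ is the double branched cover of the lower ball.

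At each level, join the $2p$ punctures by radial arcs to a base point inside the level circle. This labels each puncture by an involution in $G$. By Lemma \ref{lem:pillow}(2), the labels of $1,\dots,2p$ below the first twist region are
\begin{equation}\label{eq:labels}
s,\ t,\ b_2,\dots,b_p,\ b_p,\dots,b_2,
\end{equation}
where $s=t$ and $G=\langle s\rangle*\langle b_2\rangle*\dots*\langle b_p\rangle$. In Section \ref{sec:stack} the factor $\langle s\rangle$ will be replaced by a larger one containing $s$ and $t$.

A half twist changes adjacent labels $(e,e')$ to $(ee'e,e)$. Thus the $k$th twist region multiplies the labels of $k$ and $k+1$ on the left by $g_k^{n_k}$, where $g_k$ is the product of these two labels. The element $g_k$ is represented by the curve $\gamma_k$.

\begin{prop}\label{prop:words}
Let $G_0$ be a free product of groups of order two, with even subgroup $F_0$. Suppose the initial labels are as in (\ref{eq:labels}), in the group $G_0*\langle b_2\rangle*\dots*\langle b_p\rangle$, with $s,t\in G_0$. Suppose also that $|n_k|\geq 2$ for all $k$, and let $F'=\langle g_2,\dots,g_p\rangle$.
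\begin{enumerate}
\item The even subgroup is $F_0*F'$.
\item The element $g_{2p-1}$ is tight in $F'$.
\item If $st$ is tight in $F_0$, then $g_{2p}$ is tight in $F_0*F'$.
\end{enumerate}
\end{prop}

\begin{proof}
The first twist region changes $(s,t)$ to a pair of involutions $(s',t')$ in $G_0$ with $s't'=st$. Write $z_i=g_{i+1}$ for $1\leq i\leq p-1$. Then
$$z_1=t'b_2,\qquad z_i=z_{i-1}^{\,n_i}\,b_ib_{i+1}\quad(2\leq i\leq p-1).$$
The even subgroup is the free product of $F_0$ and the free group on $t'b_2$, $b_2b_3,\dots,b_{p-1}b_p$. The $z_i$ form another basis of this last group, which proves (1).

Write $h_i=g_{2p-i}$ and $f_i=h_i^{\,n_{2p-i}}z_i^{-1}$ for $1\leq i\leq p-1$. Continuing around the circle we find $h_{p-1}=z_{p-1}^{\,n_p}$ and, for $i\leq p-2$,
$$h_i=h_{i+1}^{\,n_{2p-i-1}}\,b_{i+2}b_{i+1}=f_{i+1}\,z_i^{\,n_{i+1}}.$$

{\bf Claim:} Both $h_i$ and $f_i$ are tight in $\langle z_i,\dots,z_{p-1}\rangle$.

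For $i=p-1$ both are proper powers of $z_{p-1}$. Suppose the claim holds for $i+1$. Choose a basis in which $f_{i+1}$ is cyclically reduced with $2$-connected graph, and add $z_i$ to it. By Lemma \ref{lem:tight}(2), $h_i$ has the same properties in the new basis.

The cyclic word $h_i^{\,n_{2p-i}}$ contains at least two blocks of the letter $z_i^{\pm1}$, each of length at least two. The cyclic word $f_i$ is obtained from it by lengthening or shortening one of these blocks by one letter. So the Whitehead graph of $f_i$ contains that of $h_i$ and has the same vertices. This proves the claim.

The case $i=1$ gives (2). Finally
$$g_{2p}=h_1^{\,n_{2p-1}}\,b_2\,s'=f_1\,t's'=f_1\,(st)^{-1},$$
and (3) follows from Lemma \ref{lem:tight}(2).
\end{proof}

\begin{prop}\label{prop:pillow}
For generic $\nn$, the surfaces $\wt P$ and $\wt Q$ are different, $d(\wt P)\geq q-1$ and $d(\wt Q)\geq p-1$. If $p=q$, both distances are at least $p$.
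\end{prop}

\begin{proof}
By Proposition \ref{prop:words}(2) and Lemma \ref{lem:tight}(3), $\{2p-1\}$ is a lower barrier for $\wt P$. By the half turn symmetry, $\{N-2p+2\}$ is an upper barrier. There are $N-4p+4$ enclosed indices, and by Proposition \ref{prop:path}(1) each of their curves binds both handlebodies.

Let $x_0,\dots,x_d$ be a shortest path from $\mcA$ to $\mcB$. We may assume $d\leq N$. By Proposition \ref{prop:path}(2), each enclosed $\gamma_k$ is missed by one of $x_1,\dots,x_{d-1}$. Any $2p-2$ consecutive twist arcs form a path through $2p-1$ punctures, so their lifts fill by Lemma \ref{lem:arcs}. By Lemma \ref{lem:order}(3), a curve therefore misses at most $2p-3$ of the $\gamma_k$. Hence
$$d-1\ \geq\ \frac{N-4p+4}{2p-3}\ =\ q-2+\frac{2q-p-1}{2p-3}.$$
The last fraction is always greater than $-1$, and it is positive if $p=q$. This gives the bounds for $\wt P$, and those for $\wt Q$ follow by symmetry.

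For $\wt P$ the vertices $v^*_{11}\prec v_{12}\prec v_{22}$ have indices $2p-1$, $2p$ and $2p+1$, all of which are enclosed. For $\wt Q$ their order is $v_{12}\prec v^*_{11}\prec v_{22}$. By Proposition \ref{prop:different} the surfaces are different.
\end{proof}

\begin{rmk}\label{rmk:unlink}
If $p=q$, then $2N+1\equiv 3 \pmod{2p}$, so the upper and lower chords in Lemma \ref{lem:pillow} agree. Thus $K_{p,p}(\mathbf 0)$ is the unlink of $p$ components.
\end{rmk}

\section{Stacking pillows}\label{sec:stack}

Fix $D\geq 4$, $r\geq 2$ and $L=3D+6$, and choose integers $p_i,q_i\geq L$ for $1\leq i\leq r$. Place the links $K_{p_i,q_i}(\mathbf 0)$, with their pillows, in disjoint slabs bounded by planes $z=\text{constant}$. In each slab reparametrize $x$ and $y$ by increasing maps that are the identity on $[0,L-2]$, so that the rectangle becomes $[0,L+1]^2$ and the last vertex lies over $(L,L)$. Arrange that the two loops run very close to the plane $\Pi=\{x=y\}$ and have their tips over $(\frac12,\frac12)$ and $(L+\frac12,L+\frac12)$.

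For $\eta\in\{0,1\}^r$ choose a smooth function $\theta_\eta:\R\to[0,1]$ that equals $\eta_i$ on the $i$th slab, and put
$$H_\eta(x,y,z)=\theta_\eta(z)\,x+(1-\theta_\eta(z))\,y.$$
Since $(x-y,z,H_\eta)$ is a coordinate system on $\R^3$, we may use $H_\eta$ as a height function. It equals $y$ on the $i$th pillow if $\eta_i=0$, and $x$ if $\eta_i=1$.

All the $H_\eta$ agree on $\Pi$. Moreover, if a braid is monotone with respect to $x+y$ and is squeezed far enough toward $\Pi$ by scaling $x-y$, it becomes monotone with respect to every $H_\eta$, and represents the same braid for each. We use braids of this kind to tie the pillows together.

First add a large round circle $U\subset\Pi$ surrounding all the pillows and split from them. For $1\leq m\leq D+1$, let $e_m$ be the chord of $U$ on the line $x=y=3m+\frac14$. It passes through the front and the back of every pillow without meeting the links on them. The chords $e_m$ will be additional twist arcs.

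Next let $W_-$ be a thin ball that is a neighborhood, in $\{x+y\leq 2\}$, of a large part of the half plane $\{x=y\leq 1\}$. We choose it to meet the link in a trivial tangle of $r+1$ arcs, namely the bottom of $U$ and the $r$ lower loops. These project to disjoint arcs $\sigma_0,\dots,\sigma_r$ on the top face of $W_-$, where $\sigma_i$ for $i\geq 1$ corresponds to the first twist arc of the $i$th pillow.

Choose $\nn^-$, with all entries congruent to $3$ modulo $6$, so that Proposition \ref{prop:pillow} holds for $K_{r+1,r+1}(\nn^-)$. Using Remark \ref{rmk:unlink}, identify the $r+1$ chords of Lemma \ref{lem:pillow} for this knot with $\sigma_0,\dots,\sigma_r$. Insert its braid in $W_-$, between heights $\frac34$ and $1$. Since the lifted bridge sphere of $K_{r+1,r+1}(\nn^-)$ has distance at least two, we now have the following property.

\medskip

$(*)$ {\em The lift of each $\sigma_i$ binds the double branched cover of $W_-$.}

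\medskip

Do the same at the top, in a ball $W_+$ along $\{x=y\geq L\}$, using a vector $\nn^+$ with all entries divisible by $6$. The vectors $\nn^\pm$ are fixed from now on.

Finally insert half twists at the vertices of all the pillows and along the chords $e_m$. Let $\nn$ be the vector of these exponents, and call the resulting link $K(\nn)$. For each $\eta$ it is in bridge position with respect to $H_\eta$. The bridge sphere $P_\eta$ has $g_\eta+1$ bridges, where
$$g_\eta=\sum_{\eta_i=0}p_i+\sum_{\eta_i=1}q_i.$$

In the next two lemmas we fix $\eta$ and write $\wt P_\eta=S(\nn)$, regarding the braids in $W_\pm$ as parts of the two handlebodies. When one pillow is under discussion, $p$ denotes its number of bridges with respect to $H_\eta$. We identify level spheres so that the level circles of the pillows are preserved.

\begin{lemma}\label{lem:stackorder}
The order $\prec$ has the following properties.
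\begin{enumerate}
\item Suppose a vertex $v$ lies below $e_m$, and at least $2p-1$ vertices of its pillow lie between them in height. Then $v\prec e_m$. The symmetric statement holds for a vertex above $e_m$.
\item For $1\leq m\leq D$ we have $e_m\prec e_{m+1}$, and $[e_m,e_{m+1}]$ fills.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of one pillow form a chain, and any $2p$ consecutive twist arcs make up its whole level circle. The chord $e_m$ meets two of these arcs, once each. This and Lemma \ref{lem:arcs} give (1).

Each pillow has $3(2p-1)$ vertices between $e_m$ and $e_{m+1}$. By (1) the middle $2p-1$ of them belong to $[e_m,e_{m+1}]$. Their twist arcs form a path through all $2p$ punctures of the level circle, and this path meets $e_m$. The union of $e_m$ and these $r$ paths is connected and contains every puncture. So the interval fills by Lemma \ref{lem:arcs}.
\end{proof}

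Arcs with different pairs of endpoints have lifts in different classes of $H_1(S;\Z/2)$. Hence two equal curves in our sequence come either from one pillow or from two of the chords, and their indices are comparable, as Notation \ref{not:twists} requires.

\begin{lemma}\label{lem:stackbarrier}
Let $J$ consist of the $2p$th lowest vertex of each pillow, and let $J'$ consist of the $2p$th highest vertex of each pillow. Then $J$ and $J'$ are barriers, and every $e_m$ is enclosed.
\end{lemma}

\begin{proof}
Each pillow has at least $5p-2$ vertices below $e_1$ and at least that many above $e_{D+1}$. So the elements of $J$ lie below all the chords and are pairwise incomparable, and by Lemma \ref{lem:stackorder} they precede every $e_m$. The symmetric statements hold for $J'$. It remains to check that the curves of $J$ bind $A$, the argument for $J'$ being the same.

The tangle below height $1$ is the boundary sum of the tangle in $W_-$ and $r$ further tangles, each consisting of the remaining lower bridges of one pillow. Its group $G$ is therefore the free product of the group $G_0$ of the tangle in $W_-$ and, for each pillow, a group $\langle b_2\rangle*\dots*\langle b_p\rangle$. Take all base points in the top face of $W_-$. The initial labels of each pillow then have the form (\ref{eq:labels}) with $s,t\in G_0$. By $(*)$ and Lemma \ref{lem:tight}(3), $st$ is tight in $F_0$. Applying Proposition \ref{prop:words} to each pillow gives
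$$\pi_1(A)=F_0*F_1*\dots*F_r,$$
where the curve of $J$ in the $i$th pillow represents a tight element of $F_0*F_i$.

Suppose a meridian misses all these curves. The disk it bounds determines an action of $\pi_1(A)$ on a tree, with trivial edge stabilizers and no global fixed point, in which each of the $r$ elements fixes a vertex. The stabilizer in $F_0*F_i$ of a vertex is a free factor of $F_0*F_i$. So by Lemma \ref{lem:tight}(1), each group $F_0*F_i$ fixes a vertex. The nontrivial group $F_0$ can fix only one vertex. That vertex is then fixed by all of $\pi_1(A)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:stack}
For generic $\nn$ the $2^r$ surfaces $\wt P_\eta$ are pairwise different, and each has distance at least $D$.
\end{prop}

\begin{proof}
Let $x_0,\dots,x_d$ be a path from $\mcA$ to $\mcB$ in $\wt P_\eta$ with $d\leq D$. By Proposition \ref{prop:path}(2) and Lemma \ref{lem:stackbarrier}, each of the $D+1$ curves $\gamma_{e_m}$ is missed by some $x_l$. By Lemmas \ref{lem:order}(3) and \ref{lem:stackorder}(2), no $x_l$ misses two of them. Hence $d\geq D$.

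Suppose $\eta_i=0$ and $\eta'_i=1$, and consider the vertices $v_{88}$, $v_{98}$ and $v_{89}$ of the $i$th pillow. Their order is $v_{88}\prec v_{98}\prec v_{89}$ for $\eta$, and $v_{88}\prec v_{89}\prec v_{98}$ for $\eta'$. If $v$ is any one of them, Lemma \ref{lem:stackorder} gives
$$e_1\prec e_2\prec v\prec e_4\prec e_5.$$
Thus $[j,v]$ and $[v,j']$ fill for all $j\in J$ and $j'\in J'$. By Proposition \ref{prop:path}(1) and Lemma \ref{lem:order}(3), no curve of $\mcA$ or $\mcB$ misses $\gamma_v$. Proposition \ref{prop:different} now shows that $\wt P_\eta$ and $\wt P_{\eta'}$ are different. There are only finitely many $\eta$, so for generic $\nn$ all these conclusions hold at once.
\end{proof}

\section{Main result}\label{sec:main}

The first two theorems of the introduction are contained in the following one, with $g=p-1$ and $h=q-1$.

\begin{thm}\label{thm:two}
For all $p,q\geq 3$ there is an alternating knot $K\subset S^3$ with a $p$-bridge sphere $P$ and a $q$-bridge sphere $Q$ such that $P$ and $Q$ are different, $\wt P$ and $\wt Q$ are different, and
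$$d(K,P)\geq d(\wt P)\geq q-1,\qquad d(K,Q)\geq d(\wt Q)\geq p-1.$$
If $p=q$, all four distances are at least $p$, both bridge spheres are minimal, and both Heegaard surfaces have minimal genus.
\end{thm}

\begin{proof}
Let $K=K_{p,q}(\nn)$, where $\nn$ is generic, all its entries are congruent to $3$ modulo $6$, and their signs make the diagram on $\Sigma$ alternate. The entries are odd, so $K$ is a knot. Everything except minimality follows from Proposition \ref{prop:pillow} and Lemma \ref{lem:lift}.

Suppose $p=q$. The double branched cover of the unlink of $p$ components is a connected sum of $p-1$ copies of $S^1\times S^2$. By Remarks \ref{rmk:links} and \ref{rmk:unlink}, $H_1(M(K);\Z/3)$ has dimension $p-1$, and Lemma \ref{lem:lift}(3) applies.
\end{proof}

\begin{thm}\label{thm:many}
Suppose $D\geq 4$, $r\geq 2$ and $p_i,q_i\geq 3D+6$ for $1\leq i\leq r$. There is a knot $K\subset S^3$ with pairwise different bridge spheres $P_\eta$, $\eta\in\{0,1\}^r$, such that the Heegaard surfaces $\wt P_\eta$ of $M(K)$ are pairwise different, $\wt P_\eta$ has genus $\sum_{\eta_i=0}p_i+\sum_{\eta_i=1}q_i$, and
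$$d(K,P_\eta)\geq d(\wt P_\eta)\geq D.$$
If $p_i=q_i$ for all $i$, every $P_\eta$ is minimal and every $\wt P_\eta$ has minimal genus.
\end{thm}

\begin{proof}
Let $K=K(\nn)$, where $\nn$ is generic, its entries at the vertices are congruent to $3$ modulo $6$, and its entries at the chords are divisible by $6$. The braid in $W_+$ and the twists along the chords are pure braids. So the strands above $W_-$ join the two ends of each $\sigma_i$ to each other, and $K$ has the same number of components as the knot $K_{r+1,r+1}(\nn^-)$. Everything except minimality now follows from Proposition \ref{prop:stack} and Lemma \ref{lem:lift}.

All the twisting, including that in $W_\pm$, is by multiples of three half twists. Undoing it leaves the split union of $U$ and the links $K_{p_i,q_i}(\mathbf 0)$. If $p_i=q_i$ for all $i$, this is the unlink of $1+\sum p_i$ components. Then $H_1(M(K);\Z/3)$ has dimension $\sum p_i$, and Lemma \ref{lem:lift}(3) applies.
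\end{proof}

By \cite{He} and the geometrization theorem, a closed orientable $3$-manifold with a splitting of distance at least three is hyperbolic.

\begin{cor}\label{cor:exponential}
Suppose $D\geq 4$ and $g\geq 3D+6$, and let $r=\lfloor g/(3D+6)\rfloor$. There is a knot of bridge number $g+1$ with $2^r$ different minimal bridge spheres of distance at least $D$. Its double branched cover is hyperbolic, has Heegaard genus $g$, and has $2^r$ different minimal genus Heegaard surfaces of distance at least $D$.
\end{cor}

\begin{proof}
If $r=1$, use Theorem \ref{thm:two} with $p=q=g+1$. Otherwise use Theorem \ref{thm:many} with $p_i=q_i$ and $\sum p_i=g$.
\end{proof}

\begin{cor}
Suppose $D\geq 4$, $r\geq 2$ and $g=r(3D+6)$. There is a closed hyperbolic $3$-manifold that has a Heegaard surface of distance at least $D$ in each of the genera $g,g+1,\dots,g+2^r-1$.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:many} with $p_i=3D+6$ and $q_i=p_i+2^{i-1}$.
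\end{proof}

\begin{rmk}
Two quantitative questions remain. The largest $d$ for which two different genus $g$ splittings of one manifold can both have distance at least $d$ lies between $g+1$ and $2g$, and we have not determined it. Corollary \ref{cor:exponential} gives any prescribed number of genus $g$ splittings whose distances are all linear in $g$. We do not know whether the number of genus $g$ splittings of distance at least $\lambda g$, for fixed $\lambda>0$ and large $g$, is bounded in terms of $\lambda$ alone.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, {\em Distance and bridge position}, Pacific J. Math. {\bf 219} (2005).

\bibitem{Be} J. Behrstock, {\em Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. {\bf 10} (2006).

\bibitem{BeS} J. Berge and M. Scharlemann, {\em Multiple genus 2 Heegaard splittings: a missed case}, Algebr. Geom. Topol. {\bf 11} (2011).

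\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, {\em The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. {\bf 6} (2012).

\bibitem{FLM} B. Farb, A. Lubotzky and Y. Minsky, {\em Rank-1 phenomena for mapping class groups}, Duke Math. J. {\bf 106} (2001).

\bibitem{Ha} K. Hartshorn, {\em Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. {\bf 204} (2002).

\bibitem{He} J. Hempel, {\em 3-manifolds as viewed from the curve complex}, Topology {\bf 40} (2001).

\bibitem{Jo} J. Johnson, {\em Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

\bibitem{JM} J. Johnson and Y. Moriah, {\em Bridge distance and plat projections}, Algebr. Geom. Topol. {\bf 16} (2016).

\bibitem{Ko} T. Kobayashi, {\em Heights of simple loops and pseudo-Anosov homeomorphisms}, in Braids, Contemp. Math. {\bf 78}, Amer. Math. Soc., 1988.

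\bibitem{LM} M. Lustig and Y. Moriah, {\em On the complexity of the Heegaard structure of hyperbolic 3-manifolds}, Math. Z. {\bf 226} (1997).

\bibitem{MM} H. Masur and Y. Minsky, {\em Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. {\bf 10} (2000).

\bibitem{MS} H. Masur and S. Schleimer, {\em The geometry of the disk complex}, J. Amer. Math. Soc. {\bf 26} (2013).

\bibitem{Sc} M. Scharlemann, {\em Berge's distance 3 pairs of genus 2 Heegaard splittings}, Math. Proc. Cambridge Philos. Soc. {\bf 151} (2011).

\bibitem{ST} M. Scharlemann and M. Tomova, {\em Alternate Heegaard genus bounds distance}, Geom. Topol. {\bf 10} (2006).

\bibitem{Sch} S. Schleimer, {\em The disjoint curve property}, Geom. Topol. {\bf 8} (2004).

\bibitem{St} J. Stallings, {\em Whitehead graphs on handlebodies}, in Geometric Group Theory Down Under, de Gruyter, 1999.

\bibitem{To} M. Tomova, {\em Multiple bridge surfaces restrict knot distance}, Algebr. Geom. Topol. {\bf 7} (2007).

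\end{thebibliography}

\end{document}
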